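# Diffusive oscillators sustain spiral waves without noise: Existence proof and sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manacorda and Fodor observed spiral waves in simulations of diffusing three-state oscillators, and attributed them to a noise-assisted competition between arrest and synchronisation. We prove that their model has spiral waves at strong drive and weak diffusion, near the onset of arrest $\varepsilon_c$, without truncating its rates. At infinite density, where noise vanishes, three domains meeting at a point wind up into a three-armed spiral that rotates forever, even inside the arrested phase. In a closed box, such waves occur precisely when the hopping rate exceeds a threshold asymptotic to $(\varepsilon-\varepsilon_c)/K$, with $K$ explicit. We bound the period from both sides and construct an exact spiral on the infinite lattice. The stochastic particle system keeps its spiral for a time exponential in the density.

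*Introduction.*—Active units that cycle through internal states can organise into waves without self-propulsion. Pulsating deformable particles do so when repulsion nearly stops their cycle [1].

Manacorda and Fodor [2] found the same behaviour in a diffusive oscillator model (DOM) with no repulsion, in which discrete internal states cause the arrest. Their evidence for spirals comes from simulations of the particles and of a noisy cubic amplitude equation. Because the homogeneous states of that equation are stable, they concluded that patterns require noise. A recent hydrodynamics of pulsating particles gives noise a similar role [3].

Spirals also occur in active Potts models [4]. There, Tateyama et al. [5] simulated noiseless mean-field equations, found spirals coexisting with ordered states, and described them by a semianalytic eikonal theory. To our knowledge, no existence proof is available for any of these models.

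The closest rigorous results concern other lattices. Paullet and Ermentrout [6] used monotone methods to obtain stable rotating waves of phase oscillators, and extended existence to a one-variable excitable model. Bramburger [7] treated infinite lattices of phase and $\lambda$–$\omega$ oscillators. The DOM lacks their continuous phase symmetry, and its arrested sites have no limit cycle to perturb.

In this Letter, we prove that the DOM forms and sustains spirals, and we locate their boundary with arrest. Near the onset of arrest, the times at which sites change state solve a monotone eigenvalue problem, which obeys a maximum principle. All proofs are in the Supplemental Material.

*The model at large density.*—Sites ${\bf j}\in(\mathbb Z+\frac12)^2$ fill an $L\times L$ box centred at the origin, with $L$ even and reflecting walls. Each site initially holds $\rho_0$ oscillators. An oscillator hops to each neighbouring site at rate $D_0$. Its state $a\in\mathbb Z_3$ changes to $a\pm1$ at rate

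$$\exp\big[\pm f+\varepsilon\,(p_{{\bf j},a\pm1}-p_{{\bf j},a})\big],\tag{1}$$

where $p_{{\bf j},a}$ is the fraction of oscillators at ${\bf j}$ in state $a$ [2].

We measure time in units of $e^{-f}$ and set $D=e^{-f}D_0$. As $\rho_0\to\infty$, the fractions obey the noiseless equations

$$\dot p_{\bf j}=F(p_{\bf j})+D\sum_{{\bf i}\sim{\bf j}}(p_{\bf i}-p_{\bf j}),\qquad F_a=J_{a-1}-J_a,\tag{2}$$

$$J_a=p_a\,e^{\varepsilon(p_{a+1}-p_a)}-e^{-2f}p_{a+1}\,e^{\varepsilon(p_a-p_{a+1})}.$$

They are symmetric under the shift $(Sp)_a=p_{a-1}$ and the counterclockwise quarter turn $Q$ of the lattice. We keep the full nonlinearity, since the cubic truncation has no arrested state for $f\gtrsim0.88$ [2].

*Onset of arrest: Link with the Ricker map.*—At $f=\infty$, the onsite flow is the mean-field model of Wood et al. [8]. Assis, Copelli and Dickman [9] located its infinite-period transition numerically at $\varepsilon\simeq3.1024$. This is also where period three appears in the Ricker map $R(z)=ze^{\varepsilon-z}$ [10]. The two thresholds are exactly equal.

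**Proposition.** *There is $f_0$ such that each $f\in[f_0,\infty]$ has a threshold $\varepsilon_c$ with the following properties.*

1. *For $0\le\varepsilon<\varepsilon_c$, the only zero of $F$ is the disordered state.*
2. *At $\varepsilon_c$ there are three more zeros, $P_{a+1}=SP_a$. Each is a nondegenerate saddle-node with one negative eigenvalue.*
3. *The orbit leaving $P_{a-1}$ and the orbit of the pure state $a$ both enter the open attracting sector of $P_a$.*
4. *Let $\ell$ be the left null vector at $P_1$, scaled so that the centre coordinate $\xi\simeq\ell\cdot(p-P_1)$ obeys $\dot\xi=\xi^2+O(\xi^3)$. The constants*

$$\kappa=\ell\cdot(P_2-P_1),\qquad \eta=-\frac{\ell\cdot(P_0-P_1)}{\kappa},\qquad K=-\frac{\kappa}{\ell\cdot\partial_\varepsilon F}\tag{3}$$

*are positive, and $\eta<0.18$.*

*Moreover, $\varepsilon_c(\infty)$ is the least $\varepsilon$ at which $R$ has a 3-cycle, and $\varepsilon_c(f)=\varepsilon_c(\infty)+O(e^{-2f})$.*

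The proof is in Sec. S1. From now on we fix $f\ge f_0$ and a real number $\mu$, and let $D\to0$ along

$$\varepsilon=\varepsilon_c+\mu KD.\tag{4}$$

For $\mu>0$ the system is in the arrested phase: it has three linearly stable homogeneous ordered states.

*Spiral waves inside the arrested phase.*—The points $P_a$ and their connecting orbits form an attracting circle $\Gamma$. We cut a neighbourhood $\mathcal N$ of $\Gamma$ into three pieces, one around each $P_a$. This gives each site a *label* $\sigma_{\bf j}$, which increases by one at each *switch*.

A neighbour ${\bf i}$ is *ahead of* ${\bf j}$ if $\sigma_{\bf i}-\sigma_{\bf j}\equiv1$ mod 3, and *behind* it if the difference is $-1$. A trajectory in $\mathcal N$ is *locked* if no site gets two switches ahead of a neighbour. Precisely, each bond has a fixed integer $k$ with $|\sigma_{\bf i}(t)-\sigma_{\bf j}(t)+3k|\le1$ at all times. A *defect* is a plaquette around which these differences sum to $\pm3$. Locked trajectories conserve their defects, an idea familiar from cyclic cellular automata [11].

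**Theorem 1 (existence).** *Fix $\mu<1$ and $L$. For all small $D$, Eq. (2) has a locked solution of period $T$ with*

$$p_{\bf j}(t+T/3)=Sp_{\bf j}(t),\qquad p_{Q{\bf j}}(t)=p_{\bf j}(t+T/4),$$

$$\sigma_{\bf j}(t)=\Big\lfloor \frac{3t}{T}+\frac{3}{2\pi}\arg{\bf j}-\chi_{\bf j}\Big\rfloor ,\tag{5}$$

*where $\chi$ is single valued. Its only defect is the central plaquette, and*

$$3\pi-o(1)\le T\sqrt{\kappa D(1-\mu)}\le12\pi+o(1).\tag{6}$$

*If $0<\mu\le\frac12$, the admissible range of $D$ is independent of $L$. Such a solution then also exists on the infinite lattice, with $c|{\bf j}|-C\le\chi_{\bf j}\le C|{\bf j}|$ for some $c,C>0$.*

The last bound says that the three arms wind by an angle comparable to their distance from the core, as in an Archimedean spiral.

The spiral also forms from a state with no winding arms. In the *three-sector state*, all oscillators at ${\bf j}$ are in state $\lfloor3\arg{\bf j}/2\pi\rfloor$.

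**Theorem 2 (formation and persistence).** *Fix $\mu<1$, $L$ and $h_0<1/24$. Start Eq. (2) from the three-sector state, or from the spiral with each site independently advanced or delayed by at most $h_0T$. For small $D$, after a transient, the trajectory is locked with one central defect, and every site cycles forever. In each later period, its switching times agree with those of the spiral up to a common shift and an error $o(T)$, uniformly in time.*

Both results rest on one mechanism. A site lingers near $P_\sigma$ and then moves quickly to $P_{\sigma+1}$. In the slow time $s=\sqrt{\kappa D}\,t$, it is described by an angle $\phi_{\bf j}$ with $\sigma_{\bf j}=\lfloor\phi_{\bf j}/\pi\rfloor$. As $D\to0$,

$$\phi_{\bf j}'=\cos^2\phi_{\bf j}+\big(n^+_{\bf j}-\eta\,n^-_{\bf j}-\mu\big)\sin^2\phi_{\bf j},\tag{7}$$

where $n^\pm_{\bf j}$ count the neighbours ahead and behind. This is the theta equation of Ermentrout and Kopell [12]. Because the three arrested states are distinct, a neighbour exerts a sustained push rather than a brief pulse.

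*Boundary between waves and arrest.*—In Eq. (7), one neighbour ahead overcomes arrest if $\mu<1$. Otherwise at least two are needed, and a closed box has too few bonds to supply them.

**Theorem 3 (arrest).** *Fix $\mu>1$. For small $D$ and every $L$, each locked trajectory of Eq. (2) has only finitely many switches.*

Thus locked waves set in at

$$D_c=\frac{\varepsilon-\varepsilon_c}{K}\,[1+o(1)].\tag{8}$$

By Eq. (6), the period scales as $(D-D_c)^{-1/2}$ in the limit (4).

*The role of microscopic fluctuations.*—The spiral survives in the particle system.

**Theorem 4 (particles).** *Fix $\mu<1$, $L$ and a sufficiently small $D$. Start the stochastic dynamics (1) from the three-sector state. There are $t_1,c,C>0$, independent of $\rho_0$, such that the following holds with probability at least $1-Ce^{-c\rho_0}$. At all times $t_1\le t\le e^{c\rho_0}$, the labels have a single central defect, and the pattern rotates as in Theorem 2.*

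Noise is needed to leave a stable homogeneous state, as observed in [2]. It is not needed to wind domains into a spiral or to keep the spiral turning.

*Discussion.*—These theorems establish the arrest–synchronisation scenario of [2] for the microscopic model. They also show that, at large density, the wave phase extends down to arbitrarily weak diffusion, where it meets the arrest transition.

The results are asymptotic. We have not computed $f_0$, although the theorems hold at any drive for which properties 2–4 of the planar onsite flow hold. The constants in Theorems 2 and 4 depend on $L$, so we do not claim stability on the infinite lattice. Theorem 2 traps trajectories near the spiral, but does not assert convergence to a single orbit. The regime of fast diffusion and $\rho_0=10$ simulated in [2] is not covered, and neither are models with more than three states.

---

# Supplemental Material

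## S1. Onsite dynamics

### A. Ordered fixed points at infinite drive

Take $f=\infty$ and $z_a=3\varepsilon p_a$, so that $\sum_az_a=3\varepsilon$. The onsite flow becomes

$$\dot z_a=m_a\,[z_{a-1}-R(z_a)],\qquad m_a=e^{(z_a-z_{a-1})/3}.$$

Every positive 3-cycle of $R$ has sum $3\varepsilon$, as one sees by multiplying its three equations. Hence the ordered zeros of $F$ are exactly the 3-cycles. Since $R$ is unimodal with maximum at 1, a cycle $Z<Y<X$ is visited as $Z\to Y\to X\to Z$, with $Z<1<X$.

A cycle exists at $\varepsilon=4$. Indeed $R^3(z)>z$ for small $z>0$, $R^3(1)<1$, and $R$ has no fixed point in $(0,1)$.

Let $\varepsilon_c$ be the infimum of the parameters with a cycle. It is attained: a limit of cycles could collapse only onto $z=\varepsilon=1$, where $R'=0$ excludes nearby cycles. At $\varepsilon_c$ every cycle has multiplier 1, since otherwise it would persist below $\varepsilon_c$. Thus

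$$(X-1)(Y-1)(1-Z)=1.\tag{S1}$$

The Schwarzian derivative of $R$ is $-(z^2-4z+6)/[2(1-z)^2]<0$. By Singer's theorem [13], every attracting or neutral cycle attracts the critical point or an endpoint of $[0,R(1)]$. The endpoint 0 is fixed and $R(1)$ lies on the critical orbit, so the 3-cycle is unique.

Eliminating $\varepsilon$ from the cycle equations gives

$$X-3\ln X=2Y-3\ln Y-Z,\qquad Ze^{-Z}=Y^2e^{-Y}/X.\tag{S2}$$

We bound the cycle in four steps.

- Equation (S1) gives $Y>1$ and $X>2$. Since $2Y-3\ln Y>1.78$, we have $X-3\ln X>0.78$, so $X>6$.
- Then $Ze^{-Z}<4e^{-2}/6$ gives $Z<0.1$, and (S1) gives $Y<1.23$.
- Hence $1.73<X-3\ln X<2$.
- Using (S1) and (S2) once more,

$$7.9<X<8.4,\qquad1.13<Y<1.17,\qquad Z<0.06.\tag{S3}$$

### B. Saddle-node coefficients

In the variables $z$, we have $P_1=(X,Y,Z)$, $P_2=(Z,X,Y)$ and $P_0=(Y,Z,X)$. Use $(z_2,z_3)$ as coordinates and put $\alpha=R'(Z)=Y(1-Z)/Z>17$.

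Equation (S1) is equivalent to $1+R'(Y)=-1/\alpha$. The Jacobian at $P_1$ is therefore

$$\begin{pmatrix}m_2/\alpha&-m_2\\ m_3&-m_3\alpha\end{pmatrix}.$$

Equality of the currents gives $m_2X=m_3Y$. The determinant vanishes and the trace is negative. The right and left null vectors are

$$v=(\alpha,1),\qquad (\alpha/m_2,-1/m_3)\propto(X,-\zeta),\qquad\zeta=\frac{Z}{1-Z},$$

and their product is positive. The second derivative of the field along $v$, contracted with $(\alpha/m_2,-1/m_3)$, is

$$-\alpha^3R''(Y)+R''(Z)=\alpha^3\frac{(2-Y)X}{Y}-\alpha\frac{2-Z}{1-Z}>0.$$

So the saddle-node is nondegenerate, and $\ell$ is a positive multiple of $(X,-\zeta)$.

By Takens' normal form theorem [14], there are $C^3$ coordinates $(\xi,\xi_\perp)$ in which $\dot\xi=\xi^2+O(\xi^3)$ depends on $\xi$ alone and $\xi_\perp$ contracts exponentially. The open attracting sector is $\xi<0$.

At fixed $p=P_1$ we have $\partial_\varepsilon F_a=-J(1-3p_a)$, where $J=m_2X/3\varepsilon$ is the common current. Equation (3) gives

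$$\eta=\frac{X(Y-Z)+\zeta(X-Z)}{X(X-Y)-\zeta(Y-Z)},\qquad K=\frac{X(X-Y)-\zeta(Y-Z)}{3J\,[X(\varepsilon_c-Y)-\zeta(\varepsilon_c-Z)]}.$$

The constant $\kappa$ is a positive multiple of the numerator of $K$. By (S3), all three constants are positive, and $\eta<1.174/6.72<0.18$.

### C. Connecting orbits

Consider the convex polygon

$$\mathcal K=\{z_1\ge0,\ \ 0\le z_3\le Y,\ \ z_2\ge Y,\ \ z_2-z_3\ge Y-Z,\ \ z_3-z_1\le Y-Z\}.$$

The field points weakly inward on each side.

- On $z_a=0$, we have $\dot z_a\ge0$.
- On $z_2=Y$, we have $z_1\ge X$, so $\dot z_2\ge0$.
- On $z_3=Y$, we have $z_2\le X$, so $\dot z_3\le0$.
- Let $z=(X-2d,Y+d,Z+d)$ with $0\le d\le Y-Z$. Then $R(Y+d)\le X$, and concavity of $R$ on $[0,2]$ gives $R(Z+d)\ge Y+5d$. As $m_2<m_3$ here, $\dot z_2-\dot z_3\ge(4m_3-2m_2)d\ge0$.
- Let $z=(Z-d,X+2d,Y-d)$ with $0\le d\le Z$. Then $R(Z-d)\le Y-\alpha d$, and $R(Y-d)\ge X$ because $Y-d>1$. As $m_3<m_1$ here, $\dot z_3-\dot z_1\le[2m_3-(\alpha-1)m_1]d\le0$.

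Thus $\mathcal K$ is forward invariant. Its only equilibria are the corners $P_1$ and $P_2$, so it contains no periodic orbit.

Near $P_1$, points of $\mathcal K$ satisfy $\delta z_2\ge\max(0,\delta z_3)$, and hence $\xi\ge c|\delta z|$. So $P_1$ repels within $\mathcal K$. Near $P_2$ the shifted inequalities are reversed, so $\xi<0$ there.

By the Poincaré–Bendixson theorem, every nonstationary orbit in $\mathcal K$ converges to $P_2$ through its open attracting sector. This includes the orbit of the pure state 2. It also includes the orbit leaving $P_1$, whose tangent $v$ points into $\mathcal K$.

### D. Finite drive

The field $F$ is smooth in $e^{-2f}$, and $\varepsilon$ unfolds the saddle-nodes transversally. They therefore persist along a smooth curve $\varepsilon_c(f)$. The strict inequalities above, and entry into an open attracting sector, persist as well.

The disordered zero is nondegenerate for all $\varepsilon$, because its eigenvalues have imaginary parts $\pm\frac{\sqrt3}{2}(1-e^{-2f})$. By compactness, no further zeros occur for $0\le\varepsilon\le\varepsilon_c(f)$ when $f$ is large. This proves the Proposition. ∎

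## S2. From fractions to angles

At $\varepsilon_c$, an orbit near $\Gamma$ stays near it and converges to one of the $P_a$. So $\Gamma$ is asymptotically stable and has a smooth strict Lyapunov function [15], which we average over $S$. Let $\mathcal N$ be a small sublevel set.

Put $\psi=a+\xi$ near $P_a$. This function increases at both ends of each connecting orbit. It therefore extends through a flow box along the rest of that orbit with $\dot\psi>0$. We obtain a $C^3$ map $\psi$ from a neighbourhood of $\mathcal N$ to $\mathbb R/3\mathbb Z$, injective on $\Gamma$, with

$$\psi(Sp)=\psi(p)+1,\qquad\nabla\psi\cdot F|_{\varepsilon_c}=\gamma(p)\,\frac{\sin^2\pi\psi}{\pi^2}.$$

Here $\gamma$ is continuous and positive, and $\gamma(P_a)=1$. Write $\ell_a=\nabla\psi(P_a)$.

Let $\delta=\sqrt{\kappa D}$. Define $\phi$ as the continuous increasing function of the lifted $\psi$ that satisfies

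$$-\cot\phi=\frac{\tan\pi\psi}{\pi\delta},\qquad\phi=\frac\pi2\ \text{ at }\psi=0.$$

The label is $\sigma=\lfloor\phi/\pi\rfloor$.

**Lemma 1.** *Let $p$ start in $\mathcal N$ and solve $\dot p=F(p)+D\sum_i(q_i(t)-p)$, with at most four measurable inputs $q_i$ in the simplex. For small $D$, $p$ stays in $\mathcal N$, $|\phi'|\le C$, and $\phi'\ge c>0$ near $\pi\mathbb Z$. As $D\to0$,*

$$p=P_\sigma+o(1),\qquad\phi'=\cos^2\phi+\Big[\frac1\kappa\sum_i\ell_\sigma\cdot(q_i-P_\sigma)-\mu\Big]\sin^2\phi+o(1).$$

*The errors are small in $L^1$ on every unit interval of $s$, uniformly in the interval, the inputs and the initial point.*

*Proof.* The field is $F|_{\varepsilon_c}+DG$ with $G$ bounded. The Lyapunov function shows that it points strictly into $\mathcal N$. It also shows that $\operatorname{dist}(p,\Gamma)=o(1)$ after a slow time $o(1)$.

With $B=\nabla\psi\cdot G/\kappa$, differentiation gives the exact equation

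$$\phi'=(\gamma+\pi^2\delta^2B)\cos^2\phi+B\sin^2\phi.$$

This proves the two bounds on $\phi'$. They imply that $|\sin\phi|\le\beta$ holds only for a time $O(\beta)$ per unit interval.

At other times $|\tan\pi\psi|\le\pi\delta/\beta$. After the initial layer this gives $p=P_\sigma+o(1)$, so $\gamma\to1$, and $B$ tends to the bracket by Eqs. (3) and (4). Let $D\to0$ and then $\beta\to0$. ∎

Applied at every site, the lemma shows that solutions of (2) satisfy (7) up to errors that vanish in $L^1$.

Equation (7) has unique forward solutions. Each angle crosses $\pi\mathbb Z$ upward and transversally, and the equation is smooth between crossings.

The angles of the full system are uniformly Lipschitz. Any uniform limit crosses $\pi\mathbb Z$ at isolated times, so the labels converge almost everywhere and the limit solves (7). Therefore:

**(A)** *If the initial angles converge as $D\to0$, the angles converge to the solution of (7), uniformly on bounded intervals of $s$.*

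The same argument shows that the flow of (7) is continuous.

## S3. Periodic spirals

### A. Eigenvalue problem for the switching times

We seek labels $\sigma_{\bf j}=\lfloor s/\tau+\Theta_{\bf j}\rfloor$, where $\Theta$ gains 3 on each counterclockwise turn about the origin. Write

$$\Theta_{\bf j}=\theta_{\bf j}+\tfrac34\lfloor2\arg{\bf j}/\pi\rfloor,$$

with $\theta$ single valued. The *lead* of a neighbour ${\bf i}$ over ${\bf j}$ is $g_{\bf ij}=\Theta_{\bf i}-\Theta_{\bf j}$. Let $g_{\bf j}$ be the four leads at ${\bf j}$, with lead 0 for a missing neighbour.

Let $r\in[0,1]$ be the fraction of a step elapsed since ${\bf j}$ last switched. A neighbour with lead $g$ contributes to the input in (7) the term

$$W_g(r)=\begin{cases}\mathbf 1_{[1-g,\,1]}(r),&0\le g\le1,\\ -\eta\,\mathbf 1_{[0,\,|g|]}(r),&-1\le g\le0.\end{cases}$$

As an auxiliary extension, set $W_g=g$ for $g>1$ and $W_g=\eta g$ for $g<-1$.

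The substitution $\tan\phi=u/u'$ turns $\phi'=\cos^2\phi+I\sin^2\phi$ into $u''+Iu=0$, and switches into zeros of $u$. With $\nu=\tau^{-2}$, define

$$\Lambda_\nu(g_1,\dots,g_4)=\max_{u\in H^1_0(0,1),\ \|u\|_2=1}\int_0^1\Big(\sum_iW_{g_i}u^2-\nu\,u_r^2\Big)dr.$$

By Sturm comparison, the next switch comes before, at, or after time $\tau$ according as $\Lambda_\nu$ is greater than, equal to, or less than $\mu$.

The function $\Lambda_\nu$ is continuous, strictly increasing in each lead, and strictly decreasing in $\nu$. It tends to $+\infty$ if one lead does while the others stay bounded below.

**Lemma 2.** *For each $\nu>0$ and each $Q$-invariant family $e=(e_{\bf j})$, the equations*

$$\Lambda_\nu(g_{\bf j})+e_{\bf j}=\lambda\quad\text{for all }{\bf j}\tag{S4}$$

*have a solution $(\lambda,\theta)$, unique up to a constant in $\theta$ and continuous in $(\nu,e)$. The value $\lambda$ is strictly decreasing in $\nu$ and 1-Lipschitz in $e$ for the maximum norm. The four central bonds have $|g|=3/4$. If $e=0$, all bonds have $|g|\le3/4$, and*

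$$1-16\pi^2\nu\le\lambda\le1-\pi^2\nu.\tag{S5}$$

*Proof.* This is a nonlinear Perron–Frobenius problem [16], and we use the standard vanishing-discount argument.

*Existence.* For $\beta>0$, consider $\beta\theta_{\bf j}=\Lambda_\nu(g_{\bf j})+e_{\bf j}$. Let $C$ bound the modulus of the right side at $\theta=0$. By monotonicity, the difference of the two sides has opposite signs on opposite faces of the cube $|\theta_{\bf j}|\le C/\beta$. The Poincaré–Miranda theorem gives a solution, whose values $\Lambda_\nu(g_{\bf j})$ are bounded independently of $\beta$.

If $\theta_{\bf j}-\min\theta$ is bounded, all leads at ${\bf j}$ are bounded below, and hence above. Induction from a minimum bounds the oscillation of $\theta$. Letting $\beta\to0$ along a subsequence solves (S4).

*Comparison.* For any trial pattern $\theta^0$, evaluation at a maximum of $\theta-\theta^0$ gives

$$\lambda\le\max_{\bf j}\,[\Lambda_\nu(g^0_{\bf j})+e_{\bf j}].\tag{S6}$$

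This yields uniqueness of $\lambda$ and its stated dependence on $\nu$ and $e$. For two solutions, strict monotonicity forces each neighbour of a maximum of their difference to be a maximum too. So $\theta$ is unique up to a constant.

Continuity follows from uniqueness and the oscillation bound. Uniqueness and $Q^4=1$ make $\theta$ invariant under $Q$, which fixes the central leads.

*Maximum principle.* Let $e=0$, and extend the leads to the whole plane by reflection in the walls. Their circulation vanishes around every plaquette except the images of the central one.

Suppose that $M=\max|g|>3/4$ is attained as $g_{\bf ij}=M$. Neither plaquette next to this bond is central. For a unit vector ${\bf v}$ perpendicular to the bond, it follows that

$$g_{{\bf i}+{\bf v},{\bf i}}-g_{{\bf j}+{\bf v},{\bf j}}=g_{{\bf i}+{\bf v},{\bf j}+{\bf v}}-M\le0.$$

The same identity holds trivially for parallel ${\bf v}$. Both sites have the same $\Lambda_\nu$, so all four inequalities are equalities. The value $M$ thus propagates to every parallel bond, including a central one. This is a contradiction.

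*Bounds.* At a central site, $\sum W_{g_i}\ge1$ on $[3/4,1]$. A sine supported there gives the lower bound in (S5). For $\theta^0=0$, every site has at most one positive lead, so (S6) gives the upper bound. ∎

For $\mu<1$ and small $e$, there is consequently a unique $\nu(e)$ with $\lambda=\mu$. It lies in a compact subset of $(0,\infty)$ that is independent of $L$.

At $e=0$ we obtain a periodic spiral $\phi^*$ of Eq. (7). Its step $\tau_*$ satisfies

$$\pi\le\tau_*\sqrt{1-\mu}\le4\pi.\tag{S7}$$

### B. Bounds independent of system size

**Lemma 3.** *There are $b>0$ and $\bar g<1$ such that the solution with $\lambda=\mu$ has $|g|\le\bar g$ whenever $\|e\|_\infty\le b$. If $0<\mu\le\frac12$, these constants are independent of $L$.*

*Proof.* At fixed $L$ this follows from continuity. Now let $0<\mu\le\frac12$, and put $\omega=1-\eta-\mu$ and $\nu_1=\omega/\pi^2$. Since $\eta<0.18$, we have $(1-\mu)/\omega\le(5/4)^2$.

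*A trial pattern.* Take $\theta^0=0$ on the ray $\{j_1=\frac12,\ j_2>0\}$ and its three rotations, and $\theta^0=-\frac14$ elsewhere. The leads are at most $(\frac34,-\frac34,0,0)$ at the central sites and at most $(\frac12,0,0,0)$ at all others, up to order.

We claim that $\Lambda_{\nu_1}<\mu$ for both quadruples. It suffices that the solution of $u_{rr}+\pi^2Vu=0$ with $u(0)=0$, $u_r(0)=1$ stay positive on $(0,1]$, for some $V\ge(\sum W_{g_i}-\mu)/\omega$.

- For $(\frac12,0,0,0)$, take $V=0$ on $[0,\frac12]$ and $V=(5/4)^2$ afterwards. Positivity amounts to $\tan(3\pi/8)>5\pi/8$, which holds since $2.41>1.97$.
- For $(\frac34,-\frac34,0,0)$, take $V=0,\ 1,\ (5/4)^2$ on $[0,\frac14]$, $[\frac14,\frac34]$, $[\frac34,1]$. Then $u(\frac34)=1/\pi$ and $u_r(\frac34)=-\pi/4$. Positivity amounts to $\tan(5\pi/16)<5/\pi$, which holds since $1.50<1.59$.

*A limiting argument.* Suppose the lemma fails. Scaling $e$ down if necessary, we find boxes and errors $e_n\to0$ with $\max|g|\to1$ and $\nu_n\to\nu$. The claim and (S6) imply $\nu<\nu_1$.

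Reflect in the walls, recentre at a maximal bond, and extract a limit. It is a field of leads on the plane with $\Lambda_\nu=\mu$ everywhere, which attains $\max|g|=1$. Any plaquette with nonzero circulation has all its leads of modulus $3/4$.

The maximum principle now makes every lead in one direction equal to 1. There are then no defects, and the transverse leads $g_n$ depend only on the row $n$. The test function $\sqrt2\sin\pi r$ gives

$$\mu\ge1-\eta-\pi^2\nu+H(g_n)+H(-g_{n-1}),\qquad H(g)=2\int_0^1W_g\sin^2\pi r\,dr.$$

Since $H(g)+H(-g)=(1-\eta)H(|g|)\ge0$, averaging over $n$ yields $\nu\ge\nu_1$. This is a contradiction. ∎

### C. Exact solutions of the full equations

Let $\Sigma\subset\mathcal N$ be a short closed arc of $\{\psi=-\frac12\}$ across $\Gamma$. To each site attach, $Q$-invariantly:

- a number $e_{\bf j}\in[-b,b]$;
- a point $y_{\bf j}\in\Sigma$;
- a simplex-valued profile $q_{\bf j}\in L^1(0,1)$ with $\|q_{\bf j}-P_0\|_1\le b'$, extended by $q_{\bf j}(r+1)=Sq_{\bf j}(r)$.

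Identifying $\Sigma$ with an interval, these data form a closed bounded convex set.

The numbers $e$ determine $(\tau,\Theta)$ through (S4) with $\lambda=\mu$. At site ${\bf j}$, solve the equation of Lemma 1 from $y_{\bf j}$, with inputs $q_{\bf i}(s/\tau+g_{\bf ij})$. Call the solution $\tilde p_{\bf j}(s)$ and its first switching time $\tau_{\bf j}$.

Let $\tau^0_{\bf j}$ be the corresponding time in the limit $D=b'=0$. It depends only on $(g_{\bf j},\tau)$, which lies in a compact set by Lemma 3. It equals $\tau$ when $e_{\bf j}=0$, so it is finite and continuous once $b$ is small. By Sturm comparison and compactness,

$$\pm(\tau^0_{\bf j}-\tau)\ge c>0\quad\text{when }e_{\bf j}=\pm b.$$

Lemma 1 gives $\tau_{\bf j}\to\tau^0_{\bf j}$ uniformly as $b',D\to0$. We fix $b'$ so that $\tau_{\bf j}-\tau$ has the same strict signs for small $D$.

Define new data by

$$\hat y_{\bf j}=S^{-1}\tilde p_{\bf j}(\tau_{\bf j}),\qquad\hat q_{\bf j}(r)=\tilde p_{\bf j}(r\tau_{\bf j}),\qquad\hat e_{\bf j}=\Pi(e_{\bf j}+\tau-\tau_{\bf j}),$$

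where $\Pi$ is the projection onto $[-b,b]$.

For small $D$, Lemma 1 and its proof give $\hat y_{\bf j}\in\Sigma$ and $\|\hat q_{\bf j}-P_0\|_1=o(1)\le b'$. The map is continuous, because solutions depend continuously on their inputs in $L^1$ and switches are transversal. It is compact, because the $\hat q_{\bf j}$ are uniformly Lipschitz at fixed $D$. Schauder's theorem gives a fixed point.

The strict signs exclude $e_{\bf j}=\pm b$. Hence $\tau_{\bf j}=\tau$ at every site, and $q_{\bf j}(1)=Sq_{\bf j}(0)$. Therefore

$$p_{\bf j}=q_{\bf j}(s/\tau+\Theta_{\bf j})$$

solves Eq. (2) exactly, with $T=3\tau/\delta$. It has the symmetries and labels in (5). Since $|g|\le\bar g<1$, it is locked with a single central defect.

At the fixed point $\|q_{\bf j}-P_0\|_1=o(1)$, so $\tau_{\bf j}^0=\tau+o(1)$ and hence $e=o(1)$. Equation (S5) then gives (6). At fixed $L$, the angles converge to $\phi^*$ up to a time shift.

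### D. Infinite lattice

Every estimate in Sec. S3.C involves only one site and its inputs. For $0<\mu\le\frac12$, Lemma 3 therefore makes the range of $D$ independent of $L$.

Take $b<\mu$, so that $\Lambda_\nu(g_{\bf j})>0$. Since $\Lambda_\nu(0,0,0,0)=-\pi^2\nu$, every site has a lead of at least some $g_0>0$ independent of $L$.

Put $\chi_{\bf j}=\frac3{2\pi}\arg{\bf j}-\Theta_{\bf j}$, normalised to vanish at a central site. Along a bond,

$$\chi_{\bf i}-\chi_{\bf j}=-g_{\bf ij}+O(1/|{\bf j}|).$$

This gives $|\chi_{\bf j}|\le C|{\bf j}|$. Outside a fixed radius $r_0$, each site also has a neighbour where $\chi$ is smaller by at least $g_0/2$. In a finite box, a path of such steps must reach radius $r_0$, and it needs at least $|{\bf j}|-r_0$ steps. Thus $\chi_{\bf j}\ge c|{\bf j}|-C$.

At fixed $D$, let $L\to\infty$ along a subsequence on which $\tau$, each $\Theta_{\bf j}$ and each $q_{\bf j}$ converge. The limit solves Eq. (2) on the infinite lattice with the same bounds. Transversality preserves its switching times. This proves Theorem 1. ∎

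## S4. Formation, arrest and fluctuations

### A. Order preservation

Consider angles that gain $3\pi$ on each turn about the origin. Call a configuration locked if $|\sigma_{\bf i}-\sigma_{\bf j}|\le1$ on all bonds.

Modify (7) by letting a neighbour contribute $1$, $0$ or $-\eta$ according as the *integer* $\sigma_{\bf i}-\sigma_{\bf j}$ is positive, zero or negative. The modified system agrees with (7) on locked configurations.

Its right side at ${\bf j}$ is nondecreasing in the neighbours' labels. It is Lipschitz in $\phi_{\bf j}$, because $\sin^2\phi_{\bf j}$ vanishes where $\sigma_{\bf j}$ jumps. Scalar comparison between successive switches shows that the flow preserves the componentwise order. It also preserves a strict inequality at any given site.

Let $\mathcal C$ be the set defined by

$$\phi_{\bf j}\le\phi_{Q{\bf j}}\le\phi_{\bf j}+\pi\ \text{ at all sites},\qquad|\phi_{\bf i}-\phi_{\bf j}|\le\pi\ \text{ on all bonds}.$$

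Its elements are locked. We show that it is forward invariant.

The first condition is preserved by comparison, since $Q$ and $\phi\mapsto\phi+\pi$ are symmetries. It implies the second condition on the central bonds.

Take any other bond, and a time interval with constant labels that begins in $\mathcal C$. If $\sigma_{\bf i}=\sigma_{\bf j}$, there is nothing to prove. If $\sigma_{\bf i}=\sigma_{\bf j}+1$, then $\sigma_{{\bf i}+{\bf v}}-\sigma_{{\bf j}+{\bf v}}\le1$ gives

$$\sigma_{{\bf i}+{\bf v}}-\sigma_{\bf i}\le\sigma_{{\bf j}+{\bf v}}-\sigma_{\bf j}$$

for every unit vector ${\bf v}$, with labels reflected at the walls. The input at ${\bf i}$ is thus at most the input at ${\bf j}$. Scalar comparison preserves $\phi_{\bf i}-\pi\le\phi_{\bf j}$, as required.

### B. Attraction to the spiral

Along $\phi^*$, the input of each site is nondecreasing between its switches. The velocity starts at 1, cannot vanish while the input is constant, and can only jump upward. So each $\phi^*_{\bf j}$ is strictly increasing.

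Define local clocks $c_{\bf j}$ and their spread $\Delta$ by

$$\phi^*_{\bf j}(c_{\bf j})=\phi_{\bf j},\qquad\Delta=\max_{\bf j}c_{\bf j}-\min_{\bf j}c_{\bf j}.$$

Since $\sigma_{\bf j}=\lfloor c_{\bf j}/\tau_*+\Theta_{\bf j}\rfloor$ and $|g|\le3/4$, every configuration with $\Delta<\tau_*/4$ is locked. Comparison with time translates of $\phi^*$ shows that $\Delta$ never increases.

Fix $h$ with $6h_0\tau_*<h<\tau_*/4$. Then

$$\mathcal B=\mathcal C\cup\{\Delta\le h\}$$

is a forward invariant set of locked configurations. It is compact modulo a common shift by $\pi$.

Suppose $\Delta>0$ in $\mathcal B$. Shift time so that $\min c_{\bf j}=0$. Then $\phi\ge\phi^*$, strictly at some site ${\bf i}$. Just before the next switch of $\phi^*_{\bf i}$, we have $\sigma_{\bf i}>\sigma^*_{\bf i}$ on an interval.

A neighbour ${\bf j}$ cannot satisfy $\phi_{\bf j}=\phi^*_{\bf j}$ throughout that interval. Its input would be strictly larger, because both configurations are locked and $-\eta<0<1$. The strict inequality therefore spreads to all sites in finite time, and $\Delta$ strictly decreases.

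By LaSalle's principle and Dini's theorem, $\Delta\to0$ uniformly on $\mathcal B$.

### C. Return to the full equations

Given $0<h'<h$, choose a time $s_1$ at which the flow of (7) maps $\mathcal B$ into $\{\Delta<h'\}$. By (A) and compactness, the full flow does the same for small $D$, also for initial angles within $o(1)$ of $\mathcal B$.

Iterating over windows of length $s_1$ gives $\Delta\le h'+o(1)$ for all $s\ge s_1$. On each window the angles follow a solution of (7) that lies between two translates of $\phi^*$ at most $h'$ apart. So the trajectory is locked and every site keeps switching. Since $h'$ is arbitrary, the switching times have the accuracy claimed in Theorem 2.

It remains to check the initial conditions. The perturbed spiral has $\Delta\le6h_0\tau_*+o(1)<h$.

For the three-sector state, property 3 of the Proposition brings each site, in a fixed time $t$, into $\mathcal N$ with $\xi$ negative and bounded away from zero. At that time

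$$\phi_{\bf j}=\pi\lfloor3\arg{\bf j}/2\pi\rfloor+o(1).$$

The limit lies in $\mathcal C$, because $Q$ increases $\arg{\bf j}$ by $\pi/2$ and a bond changes it by at most $\pi/2$. This proves Theorem 2. ∎

### D. Absence of locked waves for $\mu>1$

There is an interval around $\pi/2$ on which $\cos^2\phi+(1-\mu)\sin^2\phi\le-c<0$. Between two switches, $\phi_{\bf j}$ must cross this interval modulo $\pi$.

Suppose that $n^+_{\bf j}\le1$ during a crossing of duration $s$. By Lemma 1, the angle gains at most $-cs+o(1)(1+s)$. For small $D$ this is less than the width of the interval, whatever $s$ and $L$. So between any two switches of ${\bf j}$, at least two neighbours are ahead of it at some time.

On a locked bond, pair the switches of its two ends that reach the same level, using the fixed offset $3k$. In each pair, at most one end is strictly later. We have just shown that every switch of a site, except its first, is strictly later on at least two bonds.

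If one site has switched $M$ times, locking implies that every site has switched $M+O_L(1)$ times. The box has $L^2$ sites and $2L(L-1)$ bonds, so

$$2L^2M\le2L(L-1)M+O_L(1).$$

Hence $M$ is bounded. This proves Theorem 3. ∎

### E. Finite density

The occupation numbers divided by $\rho_0$ form a density-dependent Markov chain with bounded, Lipschitz rate functions. For such a chain, the probability of deviating from the drift equation by a fixed amount within a fixed time is at most $Ce^{-c\rho_0}$, uniformly in the initial state [17].

With $\varrho_{\bf j}$ the site population divided by $\rho_0$, the drift equation reads

$$\dot\varrho_{\bf j}=D\sum_{{\bf i}\sim{\bf j}}(\varrho_{\bf i}-\varrho_{\bf j}),\qquad\dot p_{\bf j}=F(p_{\bf j})+D\sum_{{\bf i}\sim{\bf j}}\frac{\varrho_{\bf i}}{\varrho_{\bf j}}(p_{\bf i}-p_{\bf j}).$$

Fix $h'<h$ and a small $D$ as in Sec. S4.C. Within the hyperplane $\sum\varrho_{\bf j}=L^2$, consider the compact set

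$$\mathcal U=\{p_{\bf j}\in\mathcal N,\ \ \Delta\le h',\ \ \|\varrho-1\|_2\le b''\}.$$

The first equation strictly contracts $\|\varrho-1\|_2$, and the second reduces to (2) at $\varrho=1$. For small $b''$, continuity shows that the flow over a time $s_1/\delta$ maps $\mathcal U$ into its interior. At intermediate times, $\Delta$ exceeds $h'$ by an amount that is arbitrarily small for small $D$ and $b''$.

The deterministic three-sector trajectory enters the interior of $\mathcal U$ at a fixed time $t_1$. The chain does so too, except with probability $Ce^{-c\rho_0}$. On each later window it tracks the deterministic flow and returns to $\mathcal U$, with the same bound on failure.

The Markov property and a union bound over $e^{c\rho_0/2}$ windows prove Theorem 4, after renaming the constants. ∎
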